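\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\ga{\gamma_\infty}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\ind{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Ornstein--Uhlenbeck maximal operator]{A short proof of the weak
type estimate for the maximal operator of a non-symmetric
Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 47D03}
\keywords{Ornstein--Uhlenbeck semigroup, maximal operator, weak type, Harnack
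inequality, Poincar\'e inequality.}

\begin{abstract}
Let $(\cH_t)_{t\ge0}$ be an Ornstein--Uhlenbeck semigroup on $\BR^d$ with
positive definite covariance matrix and invariant Gaussian measure $\ga$. We
give a short proof that the operator $\cH_*f=\sup_{t\ge0}|\cH_tf|$ is of weak
type~$1$ with respect to $\ga$. This contains the theorem of Mauceri and
Noselli, without their periodicity assumption, and its extension to arbitrary
covariance and drift by Casarino, Ciatti and Sj\"ogren. The proof combines
Hopf's maximal inequality, a Harnack inequality in time and an energy identity
for $\log(1+\cH_tf)$. It needs no decomposition of the kernel and no covering
argument, and it does not rely on the symmetric case.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix two real $d\times d$ matrices: a \emph{covariance} matrix $Q$, symmetric
and positive definite, and a \emph{drift} matrix $B$, with spectrum in the open
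left half-plane. For $0<t\le\infty$ write $\gamma_t$ for the centred Gaussian
probability measure on $\BR^d$ with covariance
\[
Q_t=\int_0^t \e^{sB}Q\,\e^{sB^*}\wrt s .
\]
The corresponding Ornstein--Uhlenbeck semigroup is given by $\cH_0f=f$ and
\begin{equation}\label{Ht}
\cH_tf(x)=\int f(\e^{tB}x-y)\wrt\gamma_t(y),\qquad t>0 .
\end{equation}
The operators $\cH_t$ are positive, fix the constants and preserve integrals
with respect to $\ga$ (see \cite{DZ}). Our subject is the maximal operator
$\cH_*f=\sup_{t\ge0}|\cH_tf|$ and the weak type $1$ estimate
\begin{equation}\label{weak}
\ga\big(\{\cH_*f>\alpha\}\big)\le\frac{C}{\alpha}\,\|f\|_1
\qquad\forall f\in L^1(\ga)\quad\forall\alpha>0 .
\end{equation}

For $Q=I$ and $B=-I$ this estimate was proved by B.~Muckenhoupt \cite{M} on the
line and by P.~Sj\"ogren \cite{Sj} in $\BR^d$. Other proofs are in
\cite{MPS,GMMST,AFS}. G.~Mauceri and L.~Noselli \cite[Theorem~5.1]{MN} treated
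the non-symmetric semigroups with $Q=I$ and $B=\lambda(R-I)$, where $\lambda>0$
and $R^*=-R$. They obtained \eqref{weak} for the supremum over a bounded time
interval, and for $\cH_*$ itself when the group $(\e^{tR})_{t\in\BR}$ is
periodic. They split the operator into a local and a global part. For the
latter they compare the kernel with a symmetric one, by a case analysis in
$\BR^2\times\BR^2$, and then apply the estimates of \cite{GMMST}.

V.~Casarino, P.~Ciatti and P.~Sj\"ogren proved \eqref{weak} for all normal
semigroups in \cite{CCS1} and for all $Q$ and $B$ in \cite{CCS2}. They too
separate a local from a global part. Their argument uses polar coordinates
adapted to the drift, bounds for the Gaussian measure of tubes, and the
``forbidden zones'' method of \cite{Sj}.

We shall prove \eqref{weak} for all $Q$ and $B$ without any of this geometry,
by asking for how long the function $t\mapsto\cH_tf(x)$ stays large. Let
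$f\ge0$. A large value at time $t$ persists, up to a constant factor, for a
further time $\min\big(t,(1+|x|^2)^{-1}\big)$. If this minimum is $t$, then an
ergodic mean of $f$ is large at $x$, and Hopf's inequality applies. Otherwise
the total time $\tau(x)$ during which $\cH_tf(x)$ is large satisfies
$(1+|x|^2)\,\tau(x)\ge1$. An energy identity bounds the integral of
$(1+|x|^2)\,\tau(x)$ by $C\|f\|_1$, and Chebyshev's inequality ends the proof.
Symmetry is irrelevant, because the drift drops out of the energy identity.

Each of the tools is classical. The comparison of a maximal function with
ergodic means goes back to E.~M.~Stein \cite{S} and to Stein and
J.-O.~Str\"omberg \cite{SS}; see \cite{SpS} for a recent development. The
persistence of large values is a Harnack inequality of Li--Yau type \cite{LY}.
For Kolmogorov operators, A.~Pascucci and S.~Polidoro \cite{PP} derived such
inequalities from the explicit kernel, as we do. The idea of applying a
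Poincar\'e inequality to the logarithm of a positive solution is due to J.~Nash
\cite{N} and J.~Moser \cite{Mo}. What seems to be new is the bound for $\tau$
in Lemma~\ref{l:time}, and the observation that it replaces the whole analysis
of the global part. We do not recover the logarithmic gain for the supremum
over $t>1$ found in \cite{CCS2}, or variational and jump inequalities, for
which see \cite{CCS3}. Our constants depend on $d$; for the standard symmetric
semigroup the dependence on $d$ is studied in \cite{WYZ}.

The paper has three further sections. Section~\ref{s:prelim} recalls the
equation satisfied by $\cH_tf$ and two known inequalities, with their proofs.
Section~\ref{s:kernel} contains the Harnack inequality. In
Section~\ref{s:weak} we estimate $\tau$ and prove \eqref{weak}.

\section{Preliminaries}\label{s:prelim}

The letters $c$ and $C$ stand for positive constants which depend only on $Q$
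and $B$, and $\|\cdot\|_1$ is the norm of $L^1(\ga)$. We write $\cD_+$ for the
set of nonnegative functions in $C_c^\infty(\BR^d)$, and $C_b^2$ for the space
of real $C^2$ functions on $\BR^d$ which are bounded together with their first
and second derivatives.

Let $f\in\cD_+$ and $u_t=\cH_tf$. By \eqref{Ht}, the functions $u_t$,
$\nabla u_t$ and $\nabla^2u_t$ are bounded and continuous on
$[0,\infty)\times\BR^d$. Moreover $u_t$ solves Kolmogorov's equation
(see \cite{DZ})
\begin{equation}\label{kolm}
\partial_tu_t=\cL u_t,\qquad\text{where}\quad
\cL=\tfrac12\tr(Q\nabla^2)+\langle Bx,\nabla\rangle .
\end{equation}
We shall also use the invariance of $\ga$ in its infinitesimal form
\begin{equation}\label{inv}
\int\cL g\wrt\ga=0\qquad\forall g\in C_b^2 .
\end{equation}
This holds because
$\int\langle Bx,\nabla g\rangle\wrt\ga=\int\tr(BQ_\infty\nabla^2g)\wrt\ga$, by
integration by parts, and $BQ_\infty+Q_\infty B^*=-Q$.

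The first known inequality is E.~Hopf's maximal ergodic inequality for the
operator
\[
\cA_*f(x)=\sup_{t>0}\frac1t\int_0^t\cH_sf(x)\wrt s .
\]
The proof is A.~Garsia's \cite{G}.

\begin{lemma}\label{l:hopf}
If $f\in\cD_+$, then $\ga\big(\{\cA_*f>1\}\big)\le\|f\|_1$.
\end{lemma}

\begin{proof}
Fix $h>0$ and set $S_k=\sum_{0\le j<k}\cH_{jh}(f-1)$ and
$M_n=\max_{0\le k\le n}S_k\ge0$. Since $S_k=f-1+\cH_hS_{k-1}$ for $k\ge1$,
\[
M_n\le(f-1)\,\ind_{\{M_n>0\}}+\cH_hM_n .
\]
Integration against $\ga$ gives $\ga(\{M_n>0\})\le\|f\|_1$. Hence the set
$E_h=\{\sup_kS_k>0\}$ has measure at most $\|f\|_1$. If $\cA_*f(x)>1$, then
$x\in E_h$ for all small $h$, by the convergence of Riemann sums. Now apply
Fatou's lemma along $h=1/m$.
\end{proof}

The second is a weighted form of the Gaussian Poincar\'e inequality; see, for
instance, \cite[Proposition~1.1]{MRS}.

\begin{lemma}\label{l:poincare}
If $v\in C_b^2$ and $\int v\wrt\ga=0$, then
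\[
\int(1+|x|^2)\,v^2\wrt\ga\le C\int|\nabla v|^2\wrt\ga .
\]
\end{lemma}

\begin{proof}
An invertible linear change of variables alters $1+|x|^2$ and $|\nabla v|^2$
only by bounded factors, so we may suppose that $\ga$ is the standard Gaussian
measure. The usual Poincar\'e inequality, which follows by expanding $v$ in
Hermite polynomials, then states that $\int v^2\wrt\ga\le\int|\nabla
v|^2\wrt\ga$. Integration by parts gives
\[
\int|x|^2v^2\wrt\ga
=\int\big(d\,v^2+2v\langle x,\nabla v\rangle\big)\wrt\ga
\le\int\big(d\,v^2+\tfrac12|x|^2v^2+2|\nabla v|^2\big)\wrt\ga .
\]
Absorb the middle term in the left-hand side and combine the two inequalities.
\end{proof}

\section{The kernel of the semigroup as a function of time}\label{s:kernel}

Set $\rho(x)=(1+|x|^2)^{-1}$. In this section we show that, over a time
$\min(t,\rho(x))$, the kernel of $\cH_t$ can decrease by at most a constant
factor.

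\begin{proposition}\label{p:harnack}
There is a constant $K$, depending only on $Q$ and $B$, such that for all
$f\in\cD_+$, $x\in\BR^d$ and $t>0$
\[
\cH_tf(x)\le K\,\cH_sf(x)\qquad\text{whenever}\quad
t\le s\le t+\min\big(t,\rho(x)\big).
\]
\end{proposition}

\begin{proof}
Fix $x$ and $y$, and put $z_t=\e^{tB}x-y$ and
$q(t)=\langle Q_t^{-1}z_t,z_t\rangle$. The kernel of $\cH_t$ with respect to
Lebesgue measure is $p_t(x,y)=(2\pi)^{-d/2}(\det Q_t)^{-1/2}\,\e^{-q(t)/2}$. So
it suffices to bound
\begin{equation}\label{ratio}
\Big(\frac{p_t(x,y)}{p_s(x,y)}\Big)^2
=\frac{\det Q_s}{\det Q_t}\ \e^{\,q(s)-q(t)} .
\end{equation}
Since $Q_s\le Q_{2t}$, the first factor is at most $\det Q_{2t}/\det Q_t$. This
function of $t$ is bounded, because it is continuous on $(0,\infty)$ and tends
to $2^d$ at $0$ and to $1$ at $\infty$.

For the second factor, note that $\partial_tz_t=\e^{tB}Bx$ and
$\partial_tQ_t^{-1}=-Q_t^{-1}\e^{tB}Q\,\e^{tB^*}Q_t^{-1}$. Thus, with
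$\xi=\e^{tB^*}Q_t^{-1}z_t$,
\[
q'(t)=2\langle\xi,Bx\rangle-\langle Q\xi,\xi\rangle
=|Q^{-1/2}Bx|^2-|Q^{1/2}\xi-Q^{-1/2}Bx|^2\le C|x|^2
\]
for every $t>0$. Therefore $q(s)-q(t)\le C|x|^2\rho(x)\le C$, and
\eqref{ratio} is bounded.
\end{proof}

\section{The weak type estimate}\label{s:weak}

This section is devoted to the proof of the following result.

\begin{theorem}\label{t:main}
Let $Q$ be symmetric and positive definite, and let all the eigenvalues of $B$
have negative real part. Then $\cH_*$ satisfies the weak type $1$ estimate
\eqref{weak}.
\end{theorem}

We begin with a routine reduction. From now on $K$ is the constant of
Proposition~\ref{p:harnack}.

\begin{lemma}\label{l:reduction}
To prove \eqref{weak} it is enough to show that
\begin{equation}\label{goal}
\ga\big(\{\cH_*f>2K\}\big)\le C\,\|f\|_1
\qquad\text{for all $f\in\cD_+$ with $\|f\|_1\le1$.}
\end{equation}
\end{lemma}

\begin{proof}
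As $\ga$ is a probability measure, the restriction $\|f\|_1\le1$ can be
dropped. Replacing $f$ by $2Kf/\alpha$ we get \eqref{weak} on $\cD_+$. Given
$f\in L^1(\ga)$, choose $f_n\in\cD_+$ which converge to $|f|$ in $L^1(\ga)$ and
almost everywhere. By Fatou's lemma, $|\cH_tf(x)|\le\liminf_n\cH_tf_n(x)$ for
all $x$ and all $t>0$. Hence $\cH_*f\le\liminf_n\cH_*f_n$ almost everywhere,
and so $\ga(\{\cH_*f>\alpha\})\le\liminf_n\ga(\{\cH_*f_n>\alpha\})$.
\end{proof}

The main step is to estimate the time which $\cH_tf(x)$ spends above the
level~$2$.

\begin{lemma}\label{l:time}
Let $f\in\cD_+$ with $\|f\|_1\le1$, and let $\tau(x)$ be the Lebesgue measure
of the set $\{t>0:\cH_tf(x)>2\}$. Then
\[
\int(1+|x|^2)\,\tau(x)\wrt\ga(x)\le C\,\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Put $u_t=\cH_tf$, $w_t=\log(1+u_t)$ and $m(t)=\int w_t\wrt\ga$. Since
$0\le w_t\le u_t$ and $\ga$ is invariant,
\begin{equation}\label{mean}
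0\le m(t)\le\|f\|_1\le1\qquad\forall t\ge0 .
\end{equation}
We have $w_t\in C_b^2$ and, by \eqref{kolm} and the chain rule,
\[
\partial_tw_t=\frac{\cL u_t}{1+u_t}
=\cL w_t+\tfrac12\langle Q\nabla w_t,\nabla w_t\rangle .
\]
This function is $O(1+|x|)$ uniformly in $t$, so we may differentiate $m$ under
the integral sign. By \eqref{inv} and Lemma~\ref{l:poincare},
\[
m'(t)=\frac12\int\langle Q\nabla w_t,\nabla w_t\rangle\wrt\ga
\ge c\int(1+|x|^2)\,\big(w_t-m(t)\big)^2\wrt\ga .
\]
On the set where $u_t>2$ we have $w_t-m(t)>\log3-1>0$, by \eqref{mean}. Hence
\[
\int_{\{u_t>2\}}(1+|x|^2)\wrt\ga\le C\,m'(t).
\]
Integrate over $0<t<\infty$. By Tonelli's theorem the left-hand side gives the
integral in the statement, and $\int_0^\infty m'(t)\wrt t\le\|f\|_1$ by
\eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We verify \eqref{goal}. Let $f\in\cD_+$ with $\|f\|_1\le1$, and suppose that
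$\cH_*f(x)>2K$. As $\cH_tf(x)$ is continuous at $t=0$, there is a $t>0$ with
$\cH_tf(x)>2K$. By Proposition~\ref{p:harnack},
\[
\cH_sf(x)>2\qquad\text{for}\quad t\le s\le t+\min\big(t,\rho(x)\big).
\]
If $t\le\rho(x)$, then $\cA_*f(x)\ge\frac1{2t}\int_t^{2t}\cH_sf(x)\wrt s>1$. If
$t>\rho(x)$, then $\tau(x)\ge\rho(x)$, that is, $(1+|x|^2)\,\tau(x)\ge1$.
Therefore
\[
\ga\big(\{\cH_*f>2K\}\big)
\le\ga\big(\{\cA_*f>1\}\big)+\int(1+|x|^2)\,\tau(x)\wrt\ga(x)
\le C\,\|f\|_1 ,
\]
by Lemmas~\ref{l:hopf} and~\ref{l:time}.
\end{proof}

We end with two consequences. The first contains both assertions of
\cite[Theorem~5.1]{MN}. The second was proved in \cite[Corollary~4.3]{MN} for
normal semigroups and in \cite{CCS2} in general.

\begin{corollary}
{\rm(i)} Let $Q=I$ and $B=\lambda(R-I)$, where $\lambda>0$ and $R$ is any real
skew-adjoint matrix. Then $\cH_*$ is of weak type $1$ with respect to $\ga$,
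and so are the operators $f\mapsto\sup_{0\le t\le T}|\cH_tf|$, uniformly in
$T>0$.

{\rm(ii)} For all $Q$ and $B$ as in Theorem~\ref{t:main}, the operator $\cH_*$
is bounded on $L^p(\ga)$ for $1<p\le\infty$.
\end{corollary}

\begin{proof}
In (i) every eigenvalue of $B$ has real part $-\lambda$, so
Theorem~\ref{t:main} applies, and $\cH_*$ dominates the truncated operators.
Part (ii) follows by Marcinkiewicz interpolation between \eqref{weak} and the
bound $\|\cH_*f\|_\infty\le\|f\|_\infty$.
\end{proof}

\end{document}
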